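# Essential self-adjointness of the fourth Wick power in four spacetime dimensions, and its failure for the third

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be the free scalar field of mass $m\ge0$ on four-dimensional Minkowski space. We prove that ${:}\phi^4{:}(f)$ is essentially self-adjoint on the Wightman domain for a dense cone of non-negative test functions, which contains the Gaussians and the standard bump functions. We also exhibit compactly supported $f$ in this cone for which ${:}\phi^3{:}(f)$ is not essentially self-adjoint. The main estimate is a new quantum inequality: ${:}\phi^4{:}(f)\ge -CE^{15/16}$ on states of energy at most $E$.

## 1. Introduction

We work in the vacuum representation, with vacuum $\Omega$ and Hamiltonian $H$. The Wightman domain $\mathcal D_0$ is spanned by the vectors $\phi(h_1)\cdots\phi(h_r)\Omega$ with $h_i\in C_c^\infty(\mathbb R^4)$. Put $\mathcal D=\bigcap_rD(H^r)$. Let $\mathcal F_E$ be the spectral subspace $\{H\le E\}$, and let $\mathscr S$ be the space of real Schwartz functions on $\mathbb R^4$.

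For $f\in\mathscr S$ the Wick powers ${:}\phi^n{:}(f)$ are symmetric operators (Wightman and Gårding [11]). Such an operator determines a unique observable only if it is essentially self-adjoint.

**Previous results.**

- Essential self-adjointness is classical for $n=1$. For $n=2$ it is due to Langerholc and Schroer [6]. Baez [2] treated static spacetimes. Sanders [8] treated all quasi-free Hadamard representations, for $f$ a sum of squares of test functions. See [7] for a recent account of quadratic fields in Minkowski space.
- For higher powers, Segal's theory of renormalized products [9] leads to the *existence* of self-adjoint extensions when the smearing is even in time (Klein [5]). It does not give uniqueness.
- In spacetime dimension one, where the field is a single oscillator, the positively smeared fourth power is essentially self-adjoint, while the third generically is not (Rabsztyn). Both facts are reported in [8, §6].
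- Bostelmann and Fewster [3] derived state-dependent lower bounds for classically positive composite fields from operator product expansions.

To my knowledge, essential self-adjointness of a smeared Wick power of degree greater than two in four dimensions had been neither proved nor disproved. There the field must be smeared in time, so these operators are not functions of commuting fields, as the $P(\phi)_2$ interactions are.

**New results.** Define
$$\mathcal P=\{g_1^{32}+\dots+g_r^{32}:\ r\ge1,\ g_i\in\mathscr S\}.$$
This cone contains the Gaussians and the bump function $\exp(-1/(1-|x|^2))1_{|x|<1}$. If $0\le f\in C_c^\infty$ and the real function $\chi\in C_c^\infty$ equals $1$ on $\operatorname{supp}f$, then $f+\varepsilon\chi^{32}=(\chi(f+\varepsilon)^{1/32})^{32}\in\mathcal P$ for every $\varepsilon>0$. So $\mathcal P$ is dense among the non-negative test functions.

**Theorem A.** For every $m\ge0$ and $f\in\mathcal P$, the operator ${:}\phi^4{:}(f)$ is essentially self-adjoint on $\mathcal D_0$. If $f$ is supported in a double cone $O$, the spectral projections of its closure belong to the free-field von Neumann algebra of $O$.

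**Theorem B.** Let $\tau>0$ and $m\tau\le2$. Suppose $0\le f\in C_c^\infty$ is supported in $\{0\le t\le\tau\}$ and is strictly positive on $[\tau/3,2\tau/3]\times\{|\mathbf x|\le4\tau\}$. Then ${:}\phi^3{:}(f)$ is not essentially self-adjoint on $\mathcal D$, nor on any dense subspace of $\mathcal D$.

**Theorem C.** For every $m\ge0$ and $f\in\mathcal P$ there is a constant $C$ such that
$$\langle\psi,{:}\phi^4{:}(f)\psi\rangle\ge-CE^{15/16}\|\psi\|^2\qquad(E\ge2,\ \psi\in\mathcal F_E).$$

The function in Theorem B can be chosen in $\mathcal P$, with arbitrarily small support. The exponents $32$ and $15/16$ are not optimized. We do not settle the fourth power for arbitrary $f\ge0$ or for sign-changing $f$.

**Method.** The key idea is that of Sanders [8]: a quantum inequality can replace analytic vectors in a proof of self-adjointness. One writes a smeared square as a Fourier integral of squares and, following Fewster [4], folds the integral onto a half-space, where the cost of normal ordering can be controlled.

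For quartic expressions this cost is $O(E)$, which is too large for our purpose. We gain a power of $E$ from a different sum-of-squares representation, a forward-tube version of the Hardy–Stein identity [10, Ch. IV]. An energy-flux argument then takes the place of Konrady's trick in [8]. For the cube, the half-space inequality instead forces a Riccati-type blow-up.

## 2. Notation and energy bounds

We write $k\cdot x=k_0t-\mathbf k\cdot\mathbf x$ and $k^2=k\cdot k$, while $|k|$ is the Euclidean norm. Our Fourier convention is $F(x)=\int\hat F(k)e^{-ik\cdot x}dk$, and $w(D)$ denotes the multiplier with symbol $w(k)$. The letter $l$ denotes a momentum on the positive mass shell, and
$$\phi(x)=\int\big(e^{-il\cdot x}a(l)+e^{il\cdot x}a^*(l)\big)d\mu(l),\qquad d\mu=\frac{d^3\mathbf l}{2(2\pi)^3l_0}.$$
Constants, including those in $\lesssim$ and $O(\cdot)$, never depend on $E$ or on the state.

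Put $d\lambda=d\mu/l_0$. For every $m\ge0$,
$$\mu\{l_0\le r\}\lesssim r^2,\qquad\lambda\{l_0\le r\}\lesssim r,\qquad\lambda\{|l-k|\le1\}\lesssim(1+|k|)^{-2}.\tag{1}$$

**Lemma 1.** Let $0\le j\le n\le4$, and suppose $|\kappa|\le(1+|l_1+\dots+l_j-l_{j+1}-\dots-l_n|)^{-5}$. Then
$$\Big|\int\kappa\,\big\langle a(l_1)\cdots a(l_j)\psi,\ a(l_{j+1})\cdots a(l_n)\psi'\big\rangle\,d\mu^{\otimes n}\Big|\lesssim\|H^{j/2}\psi\|\,\|H^{(n-j)/2}\psi'\|.$$

*Proof.* Let $I_r(P)=\int(1+|P-l_1-\dots-l_r|)^{-5}d\lambda^{\otimes r}$.

For $1\le r\le3$, the set $\{|P-\sum l_i|\le1\}$ has $\lambda^{\otimes r}$-measure bounded uniformly in $P$. This is clear for $P_0\le6$. For $P_0>6$, one momentum has energy at least $P_0/6$, and integrating over it first gives $O(P_0^{-2})$. Each of the others contributes $O(P_0)$. Summing over unit cubes gives $\sup_PI_r(P)<\infty$. Also $I_4(0)<\infty$, by (1).

Let $\rho,\rho'$ be the norms of the two vectors in the integrand, and let $p,p'$ be the products of the energies occurring in them. Then $\int p\rho^2d\mu^{\otimes j}\le\|H^{j/2}\psi\|^2$, and similarly for $\rho'$. Apply Cauchy–Schwarz to
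$$\rho\rho'=\big(\rho\sqrt{p/p'}\big)\big(\rho'\sqrt{p'/p}\big).$$
The remaining integrals are bounded by $I_{n-j}$ and $I_j$, and $I_4$ occurs only at $P=0$. ∎

Let $T(f)={:}\phi^4{:}(f)$, so that $i[H,T(f)]=-T(\partial_tf)$. For integers $a,b\ge0$ put $\Pi_a=1_{[a,a+1)}(H)$ and $T_{ab}=\Pi_aT(f)\Pi_b$. Any bounded $X=\Pi_aX\Pi_b$ satisfies $\|[H,X]\|\ge(|a-b|-2)\|X\|$. Iterating this and applying Lemma 1 to the time derivatives of $f$ gives, for every $M$,
$$\|T_{ab}\|\le C_M(1+\min(a,b))^2(1+|a-b|)^{-M}.\tag{2}$$
Thus $T(f)(1+H)^{-2}$ is bounded and $T(f)\mathcal D\subset\mathcal D$. The same holds for the lower Wick powers.

The closure of $(1+H)^2\mathcal D_0$ is invariant under $e^{isH}$. It therefore reduces $H$ and contains $\mathcal D_0$. Hence $\mathcal D_0$ is a core for $(1+H)^2$, and $T(f)$ has the same closure on $\mathcal D_0$ as on $\mathcal D$.

We shall also use the standard properties of the Weyl operators $U_s=e^{is\phi(h)}$, for real $h\in C_c^\infty$. They preserve $\mathcal D$, and $s\mapsto U_s\psi$ is continuous and polynomially bounded in each seminorm $\|H^r\cdot\|$. On $\mathcal D$,
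$$U_s^*\,{:}\phi^n{:}(f)\,U_s={:}(\phi+su)^n{:}(f).\tag{3}$$
Here $u(x)=i[\phi(x),\phi(h)]$ is, up to sign, the retarded minus the advanced solution of the Klein–Gordon equation with source $h$.

## 3. The half-space inequality

Fix a unit vector $\psi\in\mathcal D$. For a polynomial $Q$ in the *commuting* symbols $a,a^*$, write
$$\langle\!\langle Q\rangle\!\rangle=\langle\psi,{:}Q{:}\psi\rangle.$$
Complex conjugation interchanges $a$ and $a^*$. An integral with no measure shown is over spacetime.

For $\gamma\in\mathscr S$ and $\Phi=\gamma\phi$, we have $\hat\Phi(k)=\alpha(k)+\alpha(-k)^*$, where $\alpha(k)=\int\hat\gamma(k-l)a(l)d\mu(l)$. Put $V_\gamma(k)=\int|\hat\gamma(k+l)|^2d\mu(l)$. Then
$$\|\hat\Phi(k)\psi\|^2=\langle\!\langle|\hat\Phi(k)|^2\rangle\!\rangle+V_\gamma(k).\tag{4}$$
The first term on the right is even in $k$. Plancherel's theorem and (1) therefore give the inequality underlying [4, 8]:
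$$\int_{k_0\ge0}\|\hat\Phi(k)\psi\|^2dk\le\frac{1}{2(2\pi)^4}\langle\!\langle{\textstyle\int}\Phi^2\rangle\!\rangle+C\|\partial_t\gamma\|_2^2.\tag{5}$$
We also have
$$\begin{gathered}\|\hat\Phi(k)\psi\|^2\le2\|\alpha(k)\psi\|^2+2\|\alpha(-k)\psi\|^2+2V_\gamma(k),\\ \int(1+|k|)^2\|\alpha(k)\psi\|^2dk\lesssim\langle\psi,H\psi\rangle.\end{gathered}\tag{6}$$
The second bound follows from Cauchy–Schwarz and $\int|\hat\gamma(k-l)|d\lambda(l)\lesssim(1+|k|)^{-2}$.

**Convention.** Until the end of the proof of Proposition 6, $E\ge2$ and $\psi\in\mathcal F_E$ is a unit vector with finitely many particles. Such vectors suffice, because $T(f)$ is bounded on $\mathcal F_E$. Only modes with $l_0\le E$ contribute to $\langle\!\langle\cdot\rangle\!\rangle$, so we restrict $\mu$ to these modes. Formulas (4)–(6) remain valid, and all Wick kernels below are square integrable.

For $\Phi=\gamma\phi$, $\Phi'=\gamma'\phi$ and a bounded measurable function $b$, define
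$$b(\Phi,\Phi')(x)=\iint b(k,q)\hat\Phi(k)\hat\Phi'(q)e^{-i(k+q)\cdot x}dk\,dq.$$

**Lemma 2.** Let $B$ be the sum of a numerical $L^2$ function and at most two terms $b(\Phi,\Phi')$. Suppose that each $|b|\le\beta$, where $\beta(k,q)=\beta(q,k)=\beta(-k,-q)$. Then
$$\langle\!\langle{\textstyle\int}|B|^2\rangle\!\rangle\ge-C\sum\|\hat\gamma'\|_1\int\sigma_{\gamma'}(k)\|\hat\Phi(k)\psi\|^2dk,$$
where
$$\sigma_{\gamma'}(k)=\iint_{l_0\le k_0+\xi_0}\beta(k,\xi-l)^2|\hat\gamma'(\xi)|\,d\mu(l)\,d\xi.$$
The sum is over the pairs $(\gamma,\gamma')$ occurring in $B$, in both orders, and $C$ is absolute.

*Proof.* Let $Q$ have degree at most two, and let $\partial_l=\delta/\delta a^*(l)$. Wick's theorem gives
$$\|{:}Q{:}\psi\|^2=\langle\!\langle|Q|^2\rangle\!\rangle+\int\|(\partial_lQ)\psi\|^2d\mu-\tfrac12\iint|\partial_l\partial_{l'}Q|^2d\mu\,d\mu.$$
Hence $\langle\!\langle|Q|^2\rangle\!\rangle\ge-\int\|(\partial_lQ)\psi\|^2d\mu$. Apply this to each square in
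$$\int|B|^2=(2\pi)^4\int_{P_0\ge0}\big(|\hat B(P)|^2+|\hat{\bar B}(P)|^2\big)dP.$$
A term $b(\Phi,\Phi')$ contributes to $\partial_l\hat B(P)$ the operator
$$\int b(P+l-\xi,\xi-l)\,\hat\gamma'(\xi)\,\hat\Phi(P+l-\xi)\,d\xi,$$
and a similar operator with the factors interchanged. Use Cauchy–Schwarz with the measure $|\hat\gamma'(\xi)|d\xi$, and substitute $k=P+l-\xi$. The condition $P_0\ge0$ becomes $l_0\le k_0+\xi_0$. The multipliers of $\bar B$ are $\overline{b(-k,-q)}$, and they obey the same bound. ∎

Define the state-dependent quantity
$$N(\gamma)=\big(|\langle\!\langle{\textstyle\int}\gamma^4\phi^4\rangle\!\rangle|+E\big)^{1/4}.$$
By Lemma 1, $E^{1/4}\le N(\gamma)\lesssim E^{1/2}$. The next lemma shows that $N$ behaves like an $L^4$ norm.

**Lemma 3.** Let $\Phi_i=\gamma_i\phi$. The following bounds hold uniformly for $\gamma_i$ in a bounded subset of $\mathscr S$, for all $x_i\in\mathbb R^4$, and for all $c\in\mathscr S$.

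(a) $\langle\!\langle\int\Phi_1^4\rangle\!\rangle\ge-CE$.

(b) $|\langle\!\langle\int\prod_{i=1}^4\Phi_i(\cdot+x_i)\rangle\!\rangle|\lesssim\prod_{i=1}^4N(\gamma_i)$.

(c) $|\langle\!\langle\int c\,\Phi_1\Phi_2\rangle\!\rangle|\lesssim\|c\|_2N(\gamma_1)N(\gamma_2)$.

*Proof.* Take $\beta=1$ in Lemma 2, which permits arbitrary translations of the factors. By (1),
$$\sigma_{\gamma'}(k)\lesssim\int|\hat\gamma'(\xi)|(k_0+\xi_0)_+^2\,d\xi.$$
This is $O((1+|k_0|)^2)$ and decreases rapidly as $k_0\to-\infty$, so $\int\sigma_{\gamma'}V_\gamma\,dk=O(1)$. By (6), each error term in Lemma 2 is $O(E)$. Taking $B=\Phi_1^2$ proves (a).

Put $X_i=\Phi_i(\cdot+x_i)/N(\gamma_i)$. Then $|\langle\!\langle\int X_i^4\rangle\!\rangle|\le1$. The error term belonging to a product $X_iX_j$ is $O(E/(N(\gamma_i)^2N(\gamma_j)^2))=O(1)$. Now (b) follows from the identity
$$\sum_iX_i^4\mp4X_1X_2X_3X_4=(X_1^2-X_2^2)^2+(X_3^2-X_4^2)^2+2(X_1X_2\mp X_3X_4)^2.$$
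For (c), take $x_i=0$, normalize $\|c\|_2=1$, and use
$$X_1^4+X_2^4+2c^2\mp4cX_1X_2=(X_1^2-X_2^2)^2+2(X_1X_2\mp c)^2.\qquad∎$$

From now on fix $g\in\mathscr S$, and put
$$\gamma=g^8,\qquad K=E^{1/32}.$$

**Lemma 4.** For $h\in\mathscr S$ and $0\le j\le8$, we have $N(g^{8-j}h)\lesssim K^jN(\gamma)$. For every multi-index $\alpha$, we have $N(\partial^\alpha\gamma)\lesssim K^{|\alpha|}N(\gamma)$.

*Proof.* Put $N_a=N(g^ah)$. First, $N_0\lesssim E^{1/2}\le K^8N(\gamma)$. Next, for $M>\sup h^4$,
$$M\gamma^4=(\gamma h)^4+\big(\gamma(M-h^4)^{1/4}\big)^4,$$
so Lemma 3(a) gives $N_8\lesssim N(\gamma)$.

Since $(g^ah)^4=(g^{a-1}h)^2(g^{a+1}h)^2$, Lemma 3(b) gives $N_a^2\lesssim N_{a-1}N_{a+1}$ for $1\le a\le7$. By discrete convexity, $N_{8-j}\lesssim N_0^{j/8}N_8^{1-j/8}$. This proves the first claim.

For $1\le|\alpha|\le8$, we have $\partial^\alpha\gamma=g^{8-|\alpha|}h$ with $h\in\mathscr S$. For $|\alpha|>8$, use the case $j=8$. ∎

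## 4. Proof of Theorem C

It suffices to treat $f=\gamma^4$ and large $E$. We may assume $\langle\psi,T(f)\psi\rangle\le0$. Then Lemma 3(a) gives $N(\gamma)\lesssim K^8$. We shall prove
$$\langle\psi,T(f)\psi\rangle\ge-CK^{29}(\log E)^C.\tag{7}$$
This suffices, since $E^{15/16}=K^{30}$.

### Step 1. Localization near the light cone

Define $\gamma_K$ by $\hat\gamma_K(\xi)=\chi(\xi/K)\hat\gamma(\xi)$. Here $\chi$ is smooth, real, even, supported in the unit ball, and equal to $1$ near $0$. Every Schwartz seminorm of $\gamma-\gamma_K$ is $O(E^{-M})$ for all $M$. With $\Phi=\gamma_K\phi$, Lemmas 1 and 4 give
$$\langle\psi,T(f)\psi\rangle=\langle\!\langle{\textstyle\int}\Phi^4\rangle\!\rangle+O(1),\qquad N(\partial^\alpha\gamma_K)\lesssim K^{8+|\alpha|}.\tag{8}$$

Let $h$ be $\gamma_K$ or one of its derivatives. For $K\ge m$, the transform $\widehat{h\phi}$ is supported in $\Gamma\cup(-\Gamma)$, where
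$$\Gamma=\{k:\ 0\le k_0\le2E,\ \ |k_0-|\mathbf k||\le3K\}.$$
Let $A[h]$ be the part of $h\phi$ with frequencies $k_0>0$, and put $A=A[\gamma_K]$. Then $\Phi=A+\bar A$ and $\int A^4=0$. Hence
$$\int\Phi^4=6\int|A^2|^2+8\operatorname{Re}\int\bar AA^3.\tag{9}$$

Put $R=K^4$. Call a function on $\Gamma$ *admissible* if it is the restriction of the Fourier transform of a measure of total variation $O((\log E)^C)$. Products of boundedly many admissible functions are admissible.

The functions $R/(R+2k_0)$ and $k_j/(R+2k_0)$, for $0\le j\le3$, are admissible. Indeed, $R+2k_0$ is comparable to $R+|k|$ on $\Gamma$. A smooth dyadic partition in $R+2k_0$ therefore writes each of them, on $\Gamma$, as a sum of $O(\log E)$ dilates of functions from a bounded subset of $C_c^\infty$.

**Lemma 5.** Let $h_1,\dots,h_4$ be derivatives of $\gamma_K$ of bounded order, possibly zero. Let $Z_i$ be $t_i(D)A[h_i]$ or its conjugate, and put $I=\langle\!\langle\int Z_1Z_2Z_3Z_4\rangle\!\rangle$.

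(a) $|I|\lesssim E^2\prod_i\sup_\Gamma|t_i|$.

(b) If the $t_i$ are admissible, then $|I|\lesssim(\log E)^C\prod_iN(h_i)$.

*Proof.* The Wick kernels are bounded by
$$C\prod_i\sup_\Gamma|t_i|\cdot(|\hat h_1|*\dots*|\hat h_4|)\Big(\sum\pm l_i\Big),$$
so Lemma 1 gives (a).

For (b), replace the cutoff $1_{k_0>0}$ by a smooth function of $k_0$ with values in $[0,1]$, which vanishes for $k_0\le0$ and equals $1$ on $[E^{-20},2E]$. We may take it to be a sum of $O(\log E)$ dilates of one bump function.

On the twelve-dimensional space $\sum k_i=0$, Lemma 1 gives $\langle\!\langle\prod\widehat{h_i\phi}(k_i)\rangle\!\rangle=O(E^2)$. The replacement changes the integrand only on a set of measure $O(E^{11-20})$, so it changes $I$ by $O(1)$.

After the replacement, each factor is an integral of translates of $h_i\phi$ against a measure of total variation $O((\log E)^C)$. Apply Lemma 3(b). ∎

### Step 2. A sum of squares

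Let $e_0=(1,\mathbf 0)$. For $P\in\Gamma+\Gamma$, a set containing $\Gamma$, define
$$z(P)=\frac{P^2}{R(R+2P_0)},\qquad w(P)=\frac1{1+z(P)}=\frac{R(R+2P_0)}{(P+Re_0)^2}.$$
On this set $|\mathbf P|\le P_0+6K$, so $z\ge-6K/R$ for large $E$. With $\eta=12K^{-3}\le1$, we obtain
$$0<w\le1+\eta\ \text{ on }\Gamma+\Gamma,\qquad|z|\le3K^{-3}\ \text{ on }\Gamma.\tag{10}$$

The vector $P+Re_0$ is future timelike. For $P_0>0$ we therefore have
$$\frac1{(P+Re_0)^2}=\int_{\mathbb R^3}e^{-(|\mathbf y|,\mathbf y)\cdot(P+Re_0)}\frac{d^3\mathbf y}{4\pi|\mathbf y|},$$
$$R(R+2P_0)=P_0^2\int_0^\infty(2R+R^2s)e^{-sP_0}ds.$$
The first formula is Lorentz invariant and is checked in the rest frame. Multiplying the two formulas gives a **positive** measure $\nu$ on the closed forward cone such that
$$w(P)=P_0^2\int e^{-y\cdot P}d\nu(y).\tag{11}$$

Define
$$\hat A_y(k)=e^{-y\cdot k/2}\hat A(k),\qquad B_y=(A_y+\bar A_y)\,\partial_tA_y.$$
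Pointwise,
$$12|B_y|^2=6|\partial_t(A_y^2)|^2+8\operatorname{Re}\big(\overline{\partial_tA_y}\,\partial_t(A_y^3)\big).$$
The Fourier transform of $A_y^j$ is $e^{-y\cdot P/2}\widehat{A^j}(P)$. Plancherel's theorem and (11) thus give
$$12\int d\nu(y)\int|B_y|^2=6\int\overline{A^2}\,w(D)A^2+8\operatorname{Re}\int\overline{w(D)A}\,A^3.$$
Put $B=(1+\eta-w(D))^{1/2}A^2$, which is well defined by (10). Comparison with (9) yields
$$\int\Phi^4=12\int d\nu(y)\int|B_y|^2+6\int|B|^2-6\eta\int|A|^4+8\operatorname{Re}\int\overline{(1-w(D))A}\,A^3.\tag{12}$$

We may take $\langle\!\langle\cdot\rangle\!\rangle$ under the $\nu$-integral. The function $\langle\!\langle\prod\hat\Phi(k_i)\rangle\!\rangle$ is bounded with compact support, and by (10) and (11) the $\nu$-integrals of the absolute values of the multipliers are bounded.

### Step 3. The two error terms

By (8) and Lemma 5(b),
$$\eta\,|\langle\!\langle{\textstyle\int}|A|^4\rangle\!\rangle|\lesssim K^{29}(\log E)^C.$$

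For the last term of (12), write
$$1-w=-\sum_{j=1}^{11}(-z)^j-z^{12}w.$$
By (10) and Lemma 5(a), the remainder $z^{12}w$ contributes $O(K^{-36}E^2)=O(K^{28})$.

For the other terms we use the field equation. In $\widehat{h\phi}(k)=\int\hat h(\xi)\hat\phi(k-\xi)d\xi$ we have $(k-\xi)^2=m^2$, that is, $k^2=m^2+2k\cdot\xi-\xi^2$. Consequently
$$z(D)A[h]=\sum_{|\alpha|\le2}R^{-\max(1,|\alpha|)}\,t_\alpha(D)A[\partial^\alpha h],$$
with admissible $t_\alpha$.

By iteration, $z(D)^jA$ is a finite sum of terms $c\,t(D)A[\partial^\alpha\gamma_K]$, with $t$ admissible and $|c|K^{|\alpha|}\le(K/R)^j$. By (8) and Lemma 5(b), it contributes $O(K^{32-3j}(\log E)^C)$.

Thus both error terms in (12) have expectation $O(K^{29}(\log E)^C)$.

### Step 4. The squares

Put $k^+=\operatorname{sgn}(k_0)k$, and set all multipliers equal to zero unless $k,q\in\Gamma\cup(-\Gamma)$. Lemma 2 applies to $B_y$ and $B$ with the majorants
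$$\beta_y=(|k_0|+|q_0|)e^{-y\cdot(k^++q^+)/2},\qquad\beta=\sqrt2\,1_{k_0q_0>0}.$$
By (11), $\int\beta_y^2d\nu=w(k^++q^+)$. So the first two terms on the right of (12) have expectation at least $-C\int\sigma(k)\|\hat\Phi(k)\psi\|^2dk$, where
$$\sigma(k)=\iint_{l_0\le k_0+\xi_0}\big[w(k^++q^+)+1_{k_0q_0>0}\big]\,|\hat\gamma_K(\xi)|\,d\mu(l)\,d\xi,\qquad q=\xi-l.$$

Since $|\xi|\le K$, we have $\sigma(k)=0$ for $k_0<-K$. The region $l_0\le R$ contributes $O(R^2)$.

In the region $l_0>R$ we have $q_0<0$, $k_0\ge R/2$ and $l_0\le2k_0$. The indicator vanishes there, and $P=k^++q^+=k+l-\xi$ satisfies $k_0\le P_0\le4k_0$. Let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf l$. Because $k\in\Gamma$,
$$P^2\ge2k_0|\mathbf l|(1-\cos\vartheta)-CKk_0.$$
For large $E$ it follows that
$$w(P)\lesssim\frac{R}{R+|\mathbf l|(1-\cos\vartheta)}.$$
This region therefore contributes at most
$$C\int_0^{2k_0}r\,dr\int_0^2\frac{R\,ds}{R+rs}\lesssim Rk_0\log E.$$
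Writing $M_j=\int_{k_0\ge-K}|k_0|^j\|\hat\Phi(k)\psi\|^2dk$, we conclude that
$$\int\sigma(k)\|\hat\Phi(k)\psi\|^2dk\lesssim R^2M_0+RM_1\log E.\tag{13}$$

It remains to bound the moments. The function $V_{\gamma_K}$ vanishes for $k_0>K$, and $\int_{k_0\ge-K}V_{\gamma_K}dk\lesssim K^2$. Hence (6) gives $M_2\lesssim E=K^{32}$.

By (4), $\|\hat\Phi(k)\psi\|^2\le\|\hat\Phi(-k)\psi\|^2+V_{\gamma_K}(k)$. Use this for $-K\le k_0\le0$, and then apply (5) and Lemma 1, to get
$$M_0\lesssim|\langle\!\langle{\textstyle\int}\gamma^2\phi^2\rangle\!\rangle|+K^2.$$
Now $\gamma^2\phi^2=g\,(g^8\phi)(g^7\phi)$. Lemma 4, with $j=2$ and $h=g$, gives $N(g^7)\lesssim K^{10}$. So $M_0\lesssim K^{18}$ by Lemma 3(c), and $M_1\le(M_0M_2)^{1/2}\lesssim K^{25}$.

The right side of (13) is therefore $O(K^{29}\log E)$. Together with (8), (12) and Step 3, this proves (7) and Theorem C. ∎

## 5. Proof of Theorem A

We first turn the lower bound into a bound on the commutator with $H$.

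**Proposition 6.** For $f\in\mathcal P$ there are $C_1,C_2>0$ such that, for all $E\ge2$ and $\psi\in\mathcal F_E$,
$$|\langle\psi,T(\partial_tf)\psi\rangle|\le C_1E^{1/16}\langle\psi,T(f)\psi\rangle+C_2E\|\psi\|^2.$$

*Proof.* First let $f=\gamma^4$ with $\gamma=g^8$, and let $\psi$ be as in our convention. The vectors $\psi_s=e^{-isH}\psi$ satisfy the same convention. By Theorem C, for a suitable $C_0$,
$$F(s)=\langle\psi_s,T(f)\psi_s\rangle+C_0K^{30}\ge0\qquad\text{for all }s.$$
In the state $\psi_s$ we have $N(\gamma)^4\lesssim F(s)+E$. The Leibniz rule and Lemmas 3(b) and 4 give
$$|F^{(j)}(s)|=|\langle\psi_s,T(\partial_t^jf)\psi_s\rangle|\lesssim K^j(F(s)+E),\qquad j=1,2.$$
By Gronwall's inequality, $F(s)+E\lesssim F(0)+E$ for $|s|\le K^{-2}$. Taylor's formula now gives
$$0\le F(\pm K^{-2})\le F(0)\pm K^{-2}F'(0)+CK^{-2}(F(0)+E).$$
Hence $|F'(0)|\le C_1K^2F(0)+CE$. This is the claim, since $K^2K^{30}=E$.

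Because $F(0)\ge0$, the constant $C_1$ may be increased. For general $f\in\mathcal P$, choose one $C_1$ for all the summands and add the inequalities. ∎

Let $T=T(f)$ with domain $\mathcal D$, and suppose $T^*v=\pm iv$. We must show that $v=0$. With $v_a=\Pi_av$, the equation reads
$$\sum_bT_{ab}v_b=\pm iv_a.\tag{14}$$

Choose a real $\zeta\in C_c^\infty((1,2))$ with $\int\zeta^2ds=1$, and let $\theta(s)=\int_s^\infty\zeta(r)^2dr$. For an integer $E\ge2$ put
$$\zeta_a=\zeta(a/E),\qquad\Theta=\theta(H/E),\qquad\psi_E=\sum_a\zeta_av_a\in\mathcal F_{2E},$$
$$\varepsilon_E=\sum_{\max(a,b)\ge E}(1+|a-b|)^{-2}\|v_a\|\|v_b\|.$$
Since $\sum\|v_a\|^2<\infty$, both $\|\psi_E\|$ and $\varepsilon_E$ tend to zero as $E\to\infty$.

Let $J_E$ be the set of pairs with $\max(a,b)\ge E$ and $\min(a,b)\le2E$. By (2) with $M=4$,
$$\sum_{J_E}E^{-2}(1+|a-b|)^2\|T_{ab}\|\,\|v_a\|\|v_b\|\lesssim\varepsilon_E.\tag{15}$$
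All the sums below converge absolutely, also by (2).

*The localized expectation is small.* By (14), $\operatorname{Re}\sum_{a,b}\zeta_a^2\langle v_a,T_{ab}v_b\rangle=0$. Symmetrizing, as in the IMS localization formula, and using (15), we get
$$\langle\psi_E,T\psi_E\rangle=-\tfrac12\sum_{a,b}(\zeta_a-\zeta_b)^2\langle v_a,T_{ab}v_b\rangle=O(\varepsilon_E).\tag{16}$$

*The flux through energy $E$ is small.* Equation (14) also gives
$$\sum_{a,b}\langle v_a,[\Theta,T_{ab}]v_b\rangle=\pm2i\langle v,\Theta v\rangle.$$
By Taylor's formula,
$$\Theta\Pi_a=\big(\theta(a/E)-E^{-1}\zeta_a^2(H-a)+O(E^{-2})\big)\Pi_a,$$
$$\theta(a/E)-\theta(b/E)=-E^{-1}(a-b)\zeta_a\zeta_b+O\big(E^{-2}(a-b)^2\big).$$
Together with $\zeta_a-\zeta_b=O(|a-b|/E)$, these imply, in operator norm,
$$[\Theta,T_{ab}]+E^{-1}\zeta_a\zeta_b[H,T_{ab}]=O\big(E^{-2}(1+|a-b|)^2\|T_{ab}\|\big).$$
The left side vanishes outside $J_E$. Using (15), then Proposition 6 and (16), we obtain
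$$2\langle v,\Theta v\rangle\le E^{-1}|\langle\psi_E,T(\partial_tf)\psi_E\rangle|+C\varepsilon_E\lesssim\varepsilon_E+\|\psi_E\|^2.$$
As $E\to\infty$, the left side tends to $2\|v\|^2$ and the right side tends to zero. Hence $v=0$. So $T$ is essentially self-adjoint on $\mathcal D$, and by §2 also on $\mathcal D_0$.

Finally, suppose that $f$ is supported in a double cone $O$. Let $h\in C_c^\infty$ be real and supported in the spacelike complement $O'$. In (3) we then have $u=0$ on $\operatorname{supp}f$. Thus $e^{i\phi(h)}$ commutes with $T$ on $\mathcal D$, and hence with the spectral projections of $\overline T$. These Weyl operators generate the von Neumann algebra $\mathfrak A(O')$. Araki's duality theorem [1] states that $\mathfrak A(O')'=\mathfrak A(O)$, which completes the proof. ∎

## 6. Proof of Theorem B

We find a linear field $Y$ whose derivative under the flow of ${:}\phi^3{:}(f)$ is at least $cY^2-C$. We then show that no unitary group can have this property.

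### Step 1. A non-negative solution

Choose a radial function $0\le u_1\in C_c^\infty(\mathbb R^3)$, equal to $1$ for $|\mathbf x|\le2\tau$ and supported in $|\mathbf x|\le3\tau$. Let $u$ solve the Klein–Gordon equation with data $u=0$ and $\partial_tu=u_1$ at $t=0$. Let $\mathcal M_r$ be the mean of $u_1$ over the sphere of radius $r$ about $\mathbf x$. The standard formula for the retarded Green function gives, for $t\ge0$,
$$u(t,\mathbf x)=t\mathcal M_t-\int_0^t\frac{mJ_1(m\sqrt{t^2-r^2})}{\sqrt{t^2-r^2}}\,r^2\mathcal M_r\,dr.$$

The function $r\mathcal M_r$ is non-decreasing on $[0,\tau]$. For $|\mathbf x|\le\tau$ it equals $r$. For $|\mathbf x|\ge\tau$ it equals $(2|\mathbf x|)^{-1}\int_{|\mathbf x|-r}^{|\mathbf x|+r}s\,u_1(s)\,ds$. Since the Bessel function satisfies $|J_1(s)|\le s/2$, we get
$$u\ge t\mathcal M_t\,(1-m^2t^2/4)\ge0\qquad(0\le t\le\tau).$$
Thus $\rho=fu$ is a non-negative test function.

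Let $\theta(t)$ now be smooth, equal to $0$ for $t\le\tau/3$ and to $1$ for $t\ge2\tau/3$. Put
$$h=\pm(\Box+m^2)(\theta u)=\pm(\theta''u+2\theta'\partial_tu),\qquad Y=\phi(h).$$
The retarded and advanced solutions with source $h$ are $\pm\theta u$ and $\pm(\theta-1)u$. We choose the sign so that (3) holds with our $u$.

Taylor's formula for non-negative functions gives $(\partial_t\rho)^2\lesssim\rho$ everywhere, and $(\partial_tu)^2\lesssim u$ for $\tau/3\le t\le2\tau/3$. By hypothesis, $f$ has a positive lower bound on $\operatorname{supp}h$. Hence $h^2\lesssim\rho$.

### Step 2. A Riccati inequality

Let $Q=3\,{:}\phi^2{:}(\rho)$. We claim that there is $c>0$ such that
$$Q\ge cY^2-C\quad\text{as forms on }\mathcal D.\tag{17}$$

Take a real $\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}f$. For $0<\varepsilon\le1$ put
$$\gamma_\varepsilon=\chi\sqrt{\rho+\varepsilon},\qquad b_\varepsilon=h/\sqrt{\rho+\varepsilon}.$$
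Then $h=b_\varepsilon\gamma_\varepsilon$. By Step 1, $\|\partial_t\gamma_\varepsilon\|_2$ and $\|b_\varepsilon\|_2$ are bounded uniformly in $\varepsilon$. We have $Y=X+X^*$, where
$$X=(2\pi)^4\int_{k_0\ge0}\hat b_\varepsilon(-k)\,\widehat{\gamma_\varepsilon\phi}(k)\,dk.$$
For a unit vector $\psi\in\mathcal D$, Cauchy–Schwarz and (5) give, uniformly in $\varepsilon$,
$$\|X\psi\|^2\le C\big(\langle\psi,{:}\phi^2{:}(\gamma_\varepsilon^2)\psi\rangle+C'\big).$$
The commutator $[X,X^*]$ is a scalar, and it is at most $\|X^*\Omega\|^2\le(\|Y\Omega\|+\|X\Omega\|)^2=O(1)$. Therefore $\|Y\psi\|^2\le4\|X\psi\|^2+C$. Since $\gamma_\varepsilon^2=\rho+\varepsilon\chi^2$, letting $\varepsilon\to0$ proves (17).

### Step 3. A bounded observable that would grow exponentially

Put $S={:}\phi^3{:}(f)$, $G=3\phi(fu^2)$ and $c_0=\int fu^3$. By (3),
$$U_s^*SU_s=S+sQ+s^2G+s^3c_0,\qquad U_s^*QU_s=Q+2sG+3s^2c_0.$$
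It follows that
$$[S,U_s]=\tfrac s2(QU_s+U_sQ)-\tfrac12c_0s^3U_s,\qquad[U_r,[U_s,Q]]=6c_0\,rs\,U_{r+s}.$$

For $\psi\in\mathcal D$ and a bounded real function $W$, put
$$q_W(\psi)=i\big(\langle S\psi,W(Y)\psi\rangle-\langle W(Y)\psi,S\psi\rangle\big).$$
Fourier inversion in the two commutator identities gives, for real $W,\zeta\in C_c^\infty(\mathbb R)$,
$$q_W(\psi)=\operatorname{Re}\langle Q\psi,W'(Y)\psi\rangle+\tfrac12c_0\langle\psi,W'''(Y)\psi\rangle,$$
$$\operatorname{Re}\langle Q\psi,\zeta(Y)^2\psi\rangle=\langle\zeta(Y)\psi,Q\,\zeta(Y)\psi\rangle-3c_0\|\zeta'(Y)\psi\|^2.$$
Here $\zeta(Y)\psi\in\mathcal D$, so (17) applies in the second identity.

By cutting off and using dominated convergence, the first identity and the resulting inequality extend to bounded smooth $W,\zeta$ with bounded derivatives. When $W'=\zeta^2$ they give
$$q_W(\psi)\ge\big\langle\psi,\big[(cY^2-C)W'(Y)+\tfrac12c_0W'''(Y)-3c_0\zeta'(Y)^2\big]\psi\big\rangle.\tag{18}$$

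Choose
$$W(y)=\exp\Big(-\frac{L}{y-L}\Big)1_{y>L}.$$
Then $0\le W\le1$, and $\zeta=\sqrt{W'}$ is smooth and bounded with bounded derivatives. Moreover $y^2W'\ge LW$, the function $W'$ is supported in $y\ge L$, and $|W'''|+\zeta'^2=O(L^{-3})$. For large $L$, (18) therefore gives
$$q_W(\psi)\ge\langle\psi,W(Y)\psi\rangle-\tfrac12\|\psi\|^2.\tag{19}$$
Since $W(Y)$ is bounded, (19) extends to the domain of the closure $\overline S$.

The operator $Y$ is a non-zero linear field, so its spectrum is $\mathbb R$ and $\|W(Y)\|=1$. Choose a unit vector $\psi\in\mathcal D$ with $\langle\psi,W(Y)\psi\rangle>\frac12$. If $\overline S$ were self-adjoint, the function
$$p(s)=\langle e^{-is\overline S}\psi,\,W(Y)\,e^{-is\overline S}\psi\rangle$$
would satisfy $p'\ge p-\frac12$ by (19), with $p(0)>\frac12$. It would then be unbounded, contradicting $p\le1$.

Hence $S$ is not essentially self-adjoint on $\mathcal D$, and consequently not on any dense subspace of $\mathcal D$. ∎
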